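\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\ecb}[2]{$\textsc{EE}_{#1}^{#2}$}
\newcommand{\algo}{\mathcal{B}}

\begin{document}
\title{\bf Nearly Tight Bounds for the Energy Consumption\\ of Group Search on a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two robots of maximum speed $1$ leave the origin of a line and must gather at an exit hidden at an unknown distance $d$. They exchange information only when they meet, and a robot pays energy $s^2x$ to cover distance $x$ at speed $s$. The best search time that can be guaranteed is $9d$. Czyzowicz et al.~\cite{energy} attained this time with total energy $8.42588d$, which to our knowledge is still the best bound available.

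We determine the least energy of a time-optimal search to within $0.02\%$. We give an algorithm with search time $9d$ and energy at most $7.9224d$. We then prove that every deterministic algorithm with search time $9d$ spends more than $7.921d$ on arbitrarily distant exits. The lower bound assumes nothing about the shape of the trajectories or the memory of the robots. Both bounds scale to speed limit $b$ and search time $cd$ with $cb=9$, and they place the optimal competitive ratio between $320.80$ and $320.86$. The previous upper bound was $341.248$.
\end{abstract}

\section{Introduction}

In the linear search problem of Bellman and Beck~\cite{beck,bellman}, a robot looks for an exit on a line without knowing its direction or its distance $d$. At unit speed, doubling the radius of the search at every turn finds the exit within time $9d$, and no smaller factor is possible~\cite{bcr}. In \emph{group search}, or \emph{evacuation}, there are several robots, and all of them must end up at the exit. If they communicate only face-to-face (F2F), the finder has to spread the news, and Chrobak et al.~\cite{chrobak} showed that the optimal factor remains $9$.

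Very different strategies attain this factor. Czyzowicz et al.~\cite{energy} proposed to compare them by the energy lost to drag, which is $s^2x$ for distance $x$ at speed $s$. The Two-Turn strategy~\cite{bs,chrobak}, in which the robots separate at speed $1/3$ and run at full speed after the discovery, uses $28d/3$. A lone robot that doubles uses $9d$. The main theorem of~\cite{energy} is that two robots can finish in time $9d$ with only $8.42588d$. That constant comes from optimizing one speed in one family of trajectories, and we know of no lower bound for general algorithms beyond the offline cost $2d/81$. This leaves two questions:
\begin{enumerate}
\item Can two robots finish in time $9d$ with less energy than $8.42588d$?
\item How much energy does \emph{every} algorithm with search time $9d$ need?
\end{enumerate}

\subsection{Our results}

We answer the first question with an algorithm that uses energy at most $7.9224d$ (Theorem~\ref{thm:upper}). It keeps the outer turning points and the three states of the algorithm of~\cite{energy}. The exploration between turning points is new: it has six phases, and each robot retreats past the origin. We choose the meeting points together with the trajectory, so that convexity reduces the analysis to six exits.

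For the second question we prove a lower bound of $7.921d$ (Theorem~\ref{thm:lower}). It covers algorithms that are asymmetric or aperiodic, that vary their speeds continuously, or in which a robot learns of the exit because its partner misses an appointment. We do not determine the exact optimal constant, but the interval left for it has length $0.0014$. The numerical steps in both proofs are finitely many comparisons of explicit rational numbers.

\subsection{Related Work}

The book~\cite{ag} treats the classical theory of search. Two-robot search on the line appears in~\cite{bs}, and the F2F time bound for any number of robots is in~\cite{chrobak}. Later papers consider distinct maximum speeds~\cite{bampas}, unequal communication abilities~\cite{abilities}, faulty robots~\cite{faulty}, and targets that emerge at an unknown time~\cite{emerging}. Their objective is time.

The closest work is~\cite{energy}, from which we take the problem and its notation. Besides the bound $8.42588d$, it optimizes the speeds of the Two-Turn strategy for constant-memory robots. The companion paper~\cite{wireless} treats wireless robots. In that model the optimal time $3d$ forces the trajectories, and with them the energy $4d$.

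Our lower bound builds on three earlier ideas. Chrobak et al.~\cite{chrobak} showed that time-optimal robots cannot move away from the origin at an asymptotic rate above $1/3$. We reprove this fact in the form we need and use its equality case. Comparing an arbitrary strategy with a self-similar one by averaging over scales is in the spirit of Gal's minimax theorems (see~\cite{ag}). Finally, dual certificates for linear programs have given lower bounds on search time in~\cite{turn,emerging,wang}. We use a certificate of the same kind for a cubic cost.

\medskip\noindent
\textbf{Paper Organization:}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:upper} presents the algorithm, and Section~\ref{sec:lower} the lower bound. Proofs that are not in the main text are given in full in the Appendix.

\section{Preliminaries}
\label{sec:prelim}

Both robots are at the origin at time $0$. As in~\cite{energy}, the exit is at $d$ or $-d$ for some unknown $d\ge2$, and the search ends when both robots are at the exit together.

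\medskip\noindent
{\bf Robot model:} The robots are deterministic and have unbounded memory. Each knows the time and its own position. It detects the exit, or communicates with the other robot, only when they are at the same point, and it observes nothing else. With speed limit $b$, a trajectory may be any $b$-Lipschitz function of time.

\medskip\noindent
{\bf Energy model:} Following a trajectory $y$ costs $\int|y'(t)|^3\,dt$, which equals $s^2x$ on a stretch of length $x$ covered at speed $s$. The \emph{energy consumption} is the sum of the costs of the two robots up to the end of the search.

\medskip\noindent
{$\blacktriangleright$ \sffamily\bfseries Problem \ecb{c}{b}}~\cite{energy}: Among algorithms with speeds at most $b$ and search time at most $cd$ for every exit, minimize the energy consumption.

\medskip
Robots that know the location of the exit need energy $2d/c^2$. The \emph{competitive ratio} is the supremum, over all exits, of the energy consumption divided by $2d/c^2$. The problem has no solution for $cb<9$~\cite{chrobak,energy}, and we study the time-optimal case $cb=9$. Multiplying all speeds by $b$ divides times by $b$ and multiplies energies by $b^2$, so it is enough to treat \ecb{9}{1}.

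We write $z^+=\max\{z,0\}$. For $0\le D\le T$ we set $\varphi(D,T):=D^3/T^2$, with $\varphi(0,0):=0$.

\begin{observation}
\label{obs:phi}
\begin{enumerate}
\item[(a)] A displacement of $D$ in time at most $T$ costs at least $\varphi(D,T)$, with equality at constant speed $D/T$.
\item[(b)] The function $\varphi$ is continuous, convex and homogeneous of degree one, and $\varphi(D,T)\le D$.
\item[(c)] If $w,\alpha,h>0$ and $4\alpha^3\le27wh^2$, then $w|u|^3-\alpha u+h\ge0$ for all real $u$. In particular, $\varphi(D,T)\ge\alpha D-hT$ when $(\alpha,h)$ is one of
\[
(3,\,2),\qquad(1.92,\,1.024),\qquad(1.8115,\,0.9385),\qquad(0.77,\,0.2601).
\]
\end{enumerate}
\end{observation}

Part (a) is Jensen's inequality, and (b) follows from $\varphi(D,T)=T\cdot(D/T)^3$. In (c) the minimum is attained at $u=\sqrt{\alpha/(3w)}$; for the second claim take $w=1$ and $u=D/T$.

\section{Solving \ecb{c}{b} with Less Energy}
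\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. The robots explore opposite sides of the origin in rounds of geometrically growing size. Two kinds of exit are expensive. An exit just beyond an old turning point is found late, so the robots must return to it at full speed. An exit close to the new turning point is found early, but the chase is long. The shape of a round balances these costs.

\subsection{The Two Components: A Profile and a Rendezvous Rule}

The \emph{profile} $x:[3,12]\to\mathbb R$ is the piecewise linear function with the vertices in Table~\ref{tab:profile}. Its slopes are approximately $-1$, $0.458$, $0.412$, $0.430$, $0.533$, $1$, the first and last being exact. Put $e(t):=\int_3^t|x'|^3$ and $C:=e(12)$.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccccc}
$t$ & 3 & 4.062 & 6.380 & 7.412 & 9.606 & 11.238 & 12\\ \hline
$x(t)$ & 1 & $-0.062$ & 1 & 1.425 & 2.368 & 3.238 & 4\\
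$e(t)\le$ & 0 & 1.062 & 1.28492 & 1.35700 & 1.53121 & 1.77845 & 2.54045
\end{tabular}
\caption{The profile and its cumulative energy.}
\label{tab:profile}
\end{table}

For $\delta\in[1,4]$ let $\sigma=\sigma(\delta)$ be the unique time in $[6.38,12]$ with $x(\sigma)=\delta$. The \emph{rendezvous rule} $\theta=\theta(\delta)$ is the linear interpolation of the values in Table~\ref{tab:rule}. We also define
\[
D:=\delta+2x(\theta),\qquad T_1:=2\theta-\sigma,\qquad T_2:=9\delta-2\theta .
\]
Up to the scale of the round, these will be the length of the chase, its duration, and the time left for the return.

\begin{table}[ht]
\centering
\begin{tabular}{cc|ccccc}
$\delta$ & $\theta$ & $\sigma$ & $x(\theta)$ & $D$ & $T_1$ & $T_2$\\ \hline
1 & 4.062 & 6.380 & $-0.062$ & 0.876 & 1.744 & 0.876\\
1.425 & 4.6415 & 7.412 & 0.2035 & 1.832 & 1.871 & 3.542\\
2 & 6.380 & $8.7498\ldots$ & 1 & 4 & $4.0101\ldots$ & 5.240\\
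2.368 & 7.412 & 9.606 & 1.425 & 5.218 & 5.218 & 6.488\\
3.238 & 9.606 & 11.238 & 2.368 & 7.974 & 7.974 & 9.930\\
4 & 11.238 & 12 & 3.238 & 10.476 & 10.476 & 13.524
\end{tabular}
\caption{The rendezvous rule (first two columns) and the quantities it determines.}
\label{tab:rule}
\end{table}

\subsection{Algorithm $\algo$ and Its Three States}

\noindent
{$\blacktriangleright$ \sffamily\bfseries Exploration State:}
Robot $L$ walks to $-1/2$ and robot $R$ walks to $1$, both at speed $1/3$. They then perform rounds $n=-1,0,1,\dots$, with $L$ taking the odd rounds and $R$ the even ones. Round $n$ has scale $K=2^n$ and occupies the time interval $[3K,12K]$. At time $t$ in this interval its robot is at $(-1)^nKx(t/K)$.

\medskip\noindent
{$\blacktriangleright$ \sffamily\bfseries Chasing State:}
A robot that finds the exit at distance $d$ in a round of scale $K$ sets $\delta=d/K$. It turns back and travels for time $KT_1$ at speed $D/T_1$. At the end of this move, and not before, it informs the other robot.

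\medskip\noindent
{$\blacktriangleright$ \sffamily\bfseries Exit State:}
Both robots go to the exit at speed $D/T_2$.

\medskip
Since $x(3)=1$ and $x(12)=4$, round $n+2$ starts when and where round $n$ ends.

\subsection{Performance Analysis}

We first check that the chase ends at the other robot, and we express the energy in terms of $\delta$.

\begin{lemma}[Proof on page~\pageref{pf:feasible}]
\label{lem:feasible}
Algorithm $\algo$ is feasible for \ecb{9}{1}. An exit found in a round of scale $K$ has $\delta=d/K\in(1,4]$, and its energy consumption is at most $K\,G(\delta)$, where
\[
G(\delta):=C+e(\sigma)+2e(\theta)+\varphi(D,T_1)+2\varphi(D,T_2).
\]
\end{lemma}

Between consecutive rows of Table~\ref{tab:rule}, neither $\sigma$ nor $\theta$ crosses a vertex of the profile. This makes $G$ convex there, so only the rows themselves need to be evaluated.

\begin{lemma}[Proof on page~\pageref{pf:G}]
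\label{lem:G}
For all $\delta\in[1,4]$ we have $G(\delta)\le7.9224\,\delta$.
\end{lemma}

The two lemmas, followed by scaling, give our first theorem.

\begin{theorem}
\label{thm:upper}
Let $cb=9$. Algorithm $\algo$, with all speeds multiplied by $b$, solves \ecb{c}{b} with energy consumption at most $7.9224\,b^2d$. Its competitive ratio is at most $\frac{81}2\cdot7.9224<320.86$.
\end{theorem}

\section{A Lower Bound for \ecb{c}{b}}
\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Throughout, we set
\[
E:=7.921,
\]
and we assume, for a contradiction, that some feasible algorithm for \ecb{9}{1} consumes at most $Ed$ for all sufficiently distant exits.

We first pass to a scaling limit and show that it splits into rounds with the same endpoints as those of $\algo$. We then place three exits in every round and obtain one inequality from each. A weighted sum of these inequalities over many rounds gives the contradiction.

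\subsection{A Structural Property: Rounds Are Unavoidable}

Run the algorithm with no exit. Let $U(t)$ be the position of the rightmost robot at time $t$, and $-V(t)$ that of the leftmost one. The functions $U,V$ are $1$-Lipschitz, vanish at $0$, and satisfy $U+V\ge0$. We call any two functions on $[0,\infty)$ with these properties a \emph{pair}.

A pair $(U,V)$ \emph{serves} $d>0$ if there are \emph{witnesses} $0\le\sigma\le t$ and $\chi\in\{0,1\}$ such that, with $D=d+V(t)$,
\begin{align}
&U(\sigma)=d\quad\text{and}\quad U\le d\text{ on }[0,\sigma],\tag{S1}\label{S1}\\
&0\le D\le\min\{t-\sigma,\ 9d-t\},\tag{S2}\label{S2}\\
&\int_0^\sigma|U'|^3+\int_0^t|V'|^3+\chi\,\varphi(D,t-\sigma)+(1+\chi)\,\varphi(D,9d-t)\le Ed,\tag{S3}\label{S3}\\
&\chi=0\ \text{ only if }\ U(t)+V(t)=0.\tag{S4}\label{S4}
\end{align}
Here $\sigma$ stands for the time of the discovery, and $t$ for the first time at which the other robot can learn of it. The value $\chi=0$ accounts for a missed appointment. If the robots were due to meet at time $t$, the finder can signal by staying away, and then it pays for neither a chase nor a return.

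\begin{lemma}[Proof on page~\pageref{pf:serve}]
\label{lem:serve}
Both $(U,V)$ and $(V,U)$ serve every sufficiently large $d$.
\end{lemma}

Conditions \eqref{S1}--\eqref{S4} are preserved by rescaling and by limits. We rescale at times when the ratio of distance to time approaches its upper limit.

\begin{proposition}[Proof on page~\pageref{pf:limit}]
\label{prop:limit}
There is a pair $(U,V)$ such that both $(U,V)$ and $(V,U)$ serve every $d>0$, we have $U(t),V(t)\le t/3$ for all $t$, and
\[
U(3\cdot2^n)=2^n\ \text{ for even }n\le0,\qquad V(3\cdot2^n)=2^n\ \text{ for odd }n\le0 .
\]
\end{proposition}

From now on $(U,V)$ is this pair. Our statements concern rounds $n\le-10$, so that the few subsequent rounds used in their proofs are also covered by the proposition. Define
\[
x_n(t):=2^{-n}U(2^nt)\ \text{ for even }n,\qquad x_n(t):=2^{-n}V(2^nt)\ \text{ for odd }n.
\]
Then $x_n(3)=1$, $x_n(12)=4$, $x_n(t)\le t/3$ and $x_{n+2}(t)=x_n(4t)/4$. \emph{Round $n$} is the restriction of $x_n$ to $[3,12]$. Different rounds may have different shapes. Put
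\[
e_n(t):=\int_3^t|x_n'|^3,\qquad C_n:=e_n(12),\qquad H_n:=\int_0^3|x_n'|^3+2\int_0^3|x_{n+1}'|^3 .
\]
Thus $H_n$ is the energy of all rounds before round $n$, measured at the scale of round $n$. We have $0\le C_n,H_n\le9$, and a change of variable gives
\begin{equation}
\label{eq:H}
2H_{n+1}=H_n+C_n .
\end{equation}

Let $[3,3+r_n]$ be the longest initial interval of round $n$ on which the slope is $-1$, and $[12-\ell_n,12]$ the longest final interval on which it is $+1$. Either may have length zero. Since $4-\ell_n=x_n(12-\ell_n)\ge1-(9-\ell_n)$, we have $\ell_n\le6$.

At the scale of round $n$, the distance between the robots is $g_n(t):=x_n(t)+2x_{n+1}(t/2)$. Note that $g_n(2t)=2g_{n+1}(t)$. Set $I_n:=1$ if $g_n$ has a zero in $[6,12]$, and $I_n:=0$ otherwise. On this interval the speed limit gives $x_n(t)\ge t-8$ and $2x_{n+1}(t/2)\ge8-t$. At a zero of $g_n$ both are equalities, and so
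\begin{equation}
\label{eq:contact}
t\in[6,12],\ g_n(t)=0\quad\Longrightarrow\quad x_n(t)=t-8,\quad \ell_n\ge12-t,\quad r_{n+1}\ge t/2-3 .
\end{equation}

\subsection{Three Exits per Round}

The first exit lies just beyond the point where round $n$ starts. It is found at a time $\tau_n$, and it forces the other robot to begin round $n+1$ with a full-speed retreat of some length $p_{n+1}$.

\begin{lemma}[Proof on page~\pageref{pf:first}]
\label{lem:first}
There are $\tau_n\in[3+r_n,9]$ and $0\le p_n\le\min\{r_n,1.5\}$ such that $x_n(\tau_n)=1$, $x_n\le1$ on $[3,\tau_n]$, and
\begin{gather}
H_n+e_n(\tau_n)\le E-3,\label{eq:basic}\\
H_n+e_n(\tau_n)+0.2601\,\tau_n-4.0602\,p_{n+1}-1.1716\le I_n(\ell_n-4.079)^+ .\label{eq:first}
\end{gather}
\end{lemma}

The second exit lies just before the point where a round ends. The finder can reach the other robot only on the final full-speed stretch of the next round, and the chase is expensive if this stretch is short.

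\begin{lemma}[Proof on page~\pageref{pf:second}]
\label{lem:second}
There are $0\le q_n\le\min\{\ell_n,1.4\}$ such that
\begin{equation}
\label{eq:second}
H_{n+1}-3.75\,q_n+0.317\le0 .
\end{equation}
\end{lemma}

The third exit is at $4-q_n$. Its location thus depends on how the algorithm handles the second exit of the preceding round.

\begin{lemma}[Proof on page~\pageref{pf:third}]
\label{lem:third}
There are $\sigma_n\in[\tau_n,12-q_n]$ and $\theta_n\in[\tau_n,12]$ such that $x_n(\sigma_n)=4-q_n$ and
\begin{multline}
\label{eq:third}
0.014\,\bigl(H_n+e_n(\sigma_n)\bigr)+0.1191\,\sigma_n+0.182082\,q_n-0.728328\\
+0.028\,e_{n+1}(\theta_{n+1})+0.37372\,x_{n+1}(\theta_{n+1})-0.180856\,\theta_{n+1}
\le0.1176\,I_n+0.336\,I_{n+1}.
\end{multline}
\end{lemma}

\subsection{Summing over the Rounds}

Add \eqref{eq:first}, $0.156$ times \eqref{eq:second}, and \eqref{eq:third}, and sum over $N$ consecutive values of $n$. All quantities are bounded, so shifting an index changes a sum by $O(1)$, uniformly in $N$. In particular \eqref{eq:H} gives $\sum H_n=\sum C_n+O(1)$. Collecting the terms that belong to the same round, we obtain
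\begin{equation}
\label{eq:sum}
\sum_nJ_n\le\sum_nI_n\bigl((\ell_n-4.079)^++0.4536\bigr)+O(1),
\end{equation}
where
\begin{align*}
J_n:={}&1.17\,C_n+e_n(\tau_n)+0.2601\,\tau_n+0.014\,e_n(\sigma_n)+0.1191\,\sigma_n\\
&+0.028\,e_n(\theta_n)+0.37372\,x_n(\theta_n)-0.180856\,\theta_n
-4.0602\,p_n-0.402918\,q_n-1.850476 .
\end{align*}
The quantity $J_n$ involves a single round. We bound it by writing it in terms of an integral whose integrand is nonnegative at every velocity.

\begin{lemma}[Proof on page~\pageref{pf:J}]
\label{lem:J}
$J_n\ge0.000096+4(r_n-p_n)+0.53(\ell_n-q_n)$.
\end{lemma}

The sum on the right of \eqref{eq:sum} bounds what the robots can gain from missed appointments. By \eqref{eq:contact}, an appointment requires long full-speed stretches, and their cost outweighs the gain.

\begin{lemma}[Proof on page~\pageref{pf:pay}]
\label{lem:pay}
$4(r_{n+1}-p_{n+1})+0.53(\ell_n-q_n)\ge I_n\bigl((\ell_n-4.079)^++0.4536\bigr)$.
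\end{lemma}

Lemmas~\ref{lem:J} and~\ref{lem:pay} turn \eqref{eq:sum} into $0.000096\,N\le O(1)$, which is false for large $N$. This refutes the assumption made at the start of the section. After scaling, we have proved the following.

\begin{theorem}
\label{thm:lower}
Let $cb=9$. For every deterministic algorithm that solves \ecb{c}{b}, there are exits at arbitrarily large distances $d$ for which the energy consumption exceeds $7.921\,b^2d$.
\end{theorem}

\begin{corollary}
For $cb=9$, the optimal competitive ratio of \ecb{c}{b} lies between $320.80$ and $320.86$, and that of $\algo$ is within a factor $1.0002$ of it.
\end{corollary}

\appendix

\section{Proofs Omitted from Section~\ref{sec:upper}}

\subsection{Lemma~\ref{lem:feasible}}
\label{pf:feasible}
\begin{proof}
Between two consecutive rows of Table~\ref{tab:rule}, each of $\sigma$ and $\theta$ stays in one linear piece of $x$. Hence $\sigma$, $\theta$, $D$, $T_1$, $T_2$, $e(\sigma)$ and $e(\theta)$ are affine in $\delta$ there. The inequalities $0<D\le\min\{T_1,T_2\}$ hold in every row, and therefore on all of $[1,4]$. So no speed exceeds $1$.

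Consider an exit at distance $d\ge2$. The robot assigned to its side has a unique round $n$ whose scale satisfies $K<d\le4K$. Its exploration first reaches the exit in that round, at time $K\sigma$. Up to the end of round $n+1$, at time $24K$, the exploration of the other robot enters this side by at most $0.062\cdot2K<d$, so it does not reach the exit.

Say that the exit is at $+d$; the other case is symmetric. The chase ends at time $K(\sigma+T_1)=2K\theta\in[6K,24K]$, at the point $d-KD=-2Kx(\theta)$. At that time the other robot is in round $n+1$, of scale $2K$, and it is at exactly this point. The robots reach the exit at time $2K\theta+KT_2=9d$.

Before a round of scale $K$, its robot has spent at most $KC/3$. For its first round this holds because the initial walk costs $K/9$. It persists by induction, since $KC/3+KC=4KC/3$. The two robots therefore spend at most $KC/3+2KC/3=KC$ before rounds $n$ and $n+1$. The parts of these two rounds that are executed cost $Ke(\sigma)$ and $2Ke(\theta)$. The chase costs $K\varphi(D,T_1)$, and the return costs $2K\varphi(D,T_2)$.
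\end{proof}

\subsection{Lemma~\ref{lem:G}}
\label{pf:G}
\begin{proof}
By the first paragraph of the previous proof and the convexity of $\varphi$, the function $G(\delta)-7.9224\,\delta$ is convex between consecutive rows of Table~\ref{tab:rule}. It suffices to check that it is nonpositive in each row. In the table below, the four middle columns are upper bounds and the last column is a lower bound.
\[
\begin{array}{c|ccc|c|c}
\delta & C+e(\sigma)+2e(\theta) & \varphi(D,T_1) & 2\varphi(D,T_2) & G(\delta) & 7.9224\,\delta\\ \hline
1 & 5.94937 & 0.22102 & 1.752 & 7.92239 & 7.9224\\
1.425 & 6.133 & 1.832 & 0.981 & 8.946 & 11.289\\
2 & 6.574 & 4 & 4.662 & 15.236 & 15.844\\
2.368 & 6.786 & 5.218 & 6.751 & 18.755 & 18.760\\
3.238 & 7.382 & 7.974 & 10.284 & 25.640 & 25.652\\
4 & 8.638 & 10.476 & 12.573 & 31.687 & 31.689
\end{array}
\]
The two values of $e$ that are not in Table~\ref{tab:profile} follow by interpolation: $e(4.6415)\le1.11773$ and $e(\sigma(2))\le1.46323$.
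\end{proof}

\section{Proofs Omitted from Section~\ref{sec:lower}}

\subsection{Lemma~\ref{lem:serve}}
\label{pf:serve}
\begin{proof}
By symmetry it is enough to treat $(U,V)$. Place the exit at $+d$. The execution agrees with the exit-free one until the first time $\sigma$ with $U(\sigma)=d$, and this time exists by feasibility. This gives \eqref{S1}. Call a robot that is at $d$ at time $\sigma$ the finder, and let $y$ be the exit-free trajectory of the other robot. Let $t\ge\sigma$ be the first time at which
\begin{center}
(i) the finder is at $y(t)$,\qquad or\quad (ii) $y(t)=d$,\qquad or\quad (iii) $U(t)+V(t)=0$.
\end{center}
Until one of these events occurs, the other robot observes exactly what it observes without an exit, and so it follows $y$. Hence $t$ exists and is no later than the end of the search. By the minimality of $t$, we have $y=-V$ on $[\sigma,t]$ and $y(t)\le d$. So at time $t$ this robot is at distance $D=d+V(t)\ge0$ from the exit.

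At almost every time, the two exit-free speeds are $|U'|$ and $|V'|$ in some order. The energy of both robots up to time $\sigma$, plus that of the other robot on $[\sigma,t]$, is therefore the sum of the two integrals in \eqref{S3}. The other robot must reach the exit by time $9d$. Hence $D\le9d-t$, and it spends at least $\varphi(D,9d-t)$ after time $t$.

In case (i) the finder moves by $D$ during $[\sigma,t]$ and is back by time $9d$. Thus $D\le t-\sigma$, and \eqref{S3} holds with $\chi=1$. In case (ii) we have $D=0$, and again we take $\chi=1$. In case (iii) we have $D=U(\sigma)-U(t)\le t-\sigma$, and we take $\chi=0$.
\end{proof}

\subsection{Proposition~\ref{prop:limit}}
\label{pf:limit}
\begin{proof}
We begin with a closure property. Suppose that pairs $(U_i,V_i)$ converge locally uniformly, and that they serve numbers $d_i\to d>0$. The witnesses $\sigma_i,t_i$ lie in $[0,9d_i]$. Along a subsequence they converge and $\chi_i$ is constant. The limits are then witnesses for $d$ in the limit pair. Indeed, \eqref{S1}, \eqref{S2} and \eqref{S4} are closed conditions. For \eqref{S3}, the derivatives are bounded by $1$ and converge weakly in $L^3$ on bounded intervals, the $L^3$ norm is weakly lower semicontinuous, and $\varphi$ is continuous.

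Now take the pair of Lemma~\ref{lem:serve} and let $\mu:=\limsup_{t\to\infty}\max\{U(t),V(t)\}/t$. Since $\sigma\le9d$, we have $1/9\le\mu\le1$. After exchanging $U$ and $V$ if necessary, choose $\lambda_i\to\infty$ with $U(3\lambda_i)/(3\lambda_i)\to\mu$. By the Arzel\`a--Ascoli theorem, a subsequence of the pairs $\bigl(U(\lambda_it)/\lambda_i,\,V(\lambda_it)/\lambda_i\bigr)$ converges locally uniformly. Denote the limit again by $(U,V)$. Each fixed $d>0$ is served, in both orders, by all but finitely many of the rescaled pairs, and hence by the limit. Moreover $U(t),V(t)\le\mu t$ for all $t$, and $U(3)=3\mu$.

Suppose that $V(s)=\mu s$ for some $s>0$. Take $0<d<(1+\mu)s/8$, with witnesses $\sigma,t$. By \eqref{S2},
\[
t+V(t)\le8d<s+V(s)\qquad\text{and}\qquad\sigma+d\le t-V(t).
\]
Both $t+V(t)$ and $t-V(t)$ are nondecreasing in $t$. So $t<s$, and $\sigma+d\le(1-\mu)s$. Letting $d$ increase to $(1+\mu)s/8$, we find $\sigma$ with
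\[
U(\sigma)=d=\frac{(1+\mu)s}8\qquad\text{and}\qquad\frac d\mu\le\sigma\le(1-\mu)s-d .
\]
Comparing the two bounds on $\sigma$ gives $(1+\mu)^2\le8\mu(1-\mu)$, that is, $(3\mu-1)^2\le0$. Hence $\mu=1/3$, both bounds equal $s/2$, and $U(s/2)=\mu s/2$.

The same argument applies with $U$ and $V$ exchanged. Starting from $U(3)=3\mu$, it gives $\mu=1/3$, and then $V(3/2)=1/2$, $U(3/4)=1/4$, and so on.
\end{proof}

\subsection{Lemma~\ref{lem:first}}
\label{pf:first}
We first restate \eqref{S1}--\eqref{S4} at the scale of one round. This form is used for all three exits.

\begin{lemma}
\label{lem:round}
For each $d\in[1,4]$ there are $\sigma\in[3+r_n,12]$, $\theta\in[3,12]$ and $\chi\in\{0,1\}$ with the following properties. First, $x_n(\sigma)=d$ and $x_n\le d$ on $[3,\sigma]$. Second, $\chi=0$ only if $g_n(2\theta)=0$. Third, with $D=d+2x_{n+1}(\theta)$,
\begin{gather}
0\le D\le\min\{2\theta-\sigma,\ 9d-2\theta\},\label{eq:reach}\\
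H_n+e_n(\sigma)+2e_{n+1}(\theta)+\chi\,\varphi(D,2\theta-\sigma)+(1+\chi)\,\varphi(D,9d-2\theta)\le Ed.\label{eq:cost}
\end{gather}
\end{lemma}

\begin{proof}
The pair $(x_n(t),2x_{n+1}(t/2))$ is a rescaling of $(U,V)$ or of $(V,U)$, so it serves $d$. Write its witness $t$ as $2\theta$. Only the ranges of $\sigma$ and $\theta$ need proof.

Let $1<d<4$. Since $x_n\le1$ on $[0,3+r_n]$ and $x_n(12)=4$, condition \eqref{S1} gives $3+r_n<\sigma<12$. By \eqref{S2},
\[
\theta-x_{n+1}(\theta)\ge(\sigma+d)/2>2,\qquad\theta+x_{n+1}(\theta)\le4d<16 .
\]
The left sides are nondecreasing in $\theta$. The first equals $2$ at $\theta=3$, and the second equals $16$ at $\theta=12$. Hence $3<\theta<12$. For $d=1$ and $d=4$, take limits of these witnesses, using the closure property from the proof of Proposition~\ref{prop:limit}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
Apply Lemma~\ref{lem:round} with $d=1$, and set $\tau_n:=\sigma$ and $p=p_{n+1}:=\theta-3$. The bound $D\le9-2\theta$ says that $x_{n+1}(3+p)\le1-p$. By the speed limit, equality holds and the slope is $-1$ on $[3,3+p]$. Thus $p\le r_{n+1}$, $e_{n+1}(\theta)=p$ and $D=3-2p=9-2\theta$. From $D\ge0$ we get $p\le1.5$ and $\tau_n\le2\theta\le9$. With $\Phi:=\varphi(D,6+2p-\tau_n)$, inequality \eqref{eq:cost} reads
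\[
H_n+e_n(\tau_n)+3+\chi(D+\Phi)\le E .
\]
This proves \eqref{eq:basic} for every round. Next we show that
\begin{equation}
\label{eq:firstraw}
H_n+e_n(\tau_n)+3+D+\Phi\le E+I_n(\ell_n-4.079)^+ .
\end{equation}
This is clear if $\chi=1$. If $\chi=0$, then $g_n(6+2p)=0$ and $I_n=1$. By \eqref{eq:contact}, we have $x_n(6+2p)=1-D$ and $\ell_n\ge6-2p=D+3$. Splitting round $n$ at the times $\tau_n$ and $6+2p$ gives $C_n\ge e_n(\tau_n)+\Phi+6-2p$. Also $e_{n+1}(\tau_{n+1})\ge r_{n+1}\ge p$. So \eqref{eq:H}, and \eqref{eq:basic} for round $n+1$, yield
\[
H_n+e_n(\tau_n)+\Phi+6\le H_n+C_n+2p\le2\bigl(H_{n+1}+e_{n+1}(\tau_{n+1})\bigr)\le2E-6 .
\]
The left side of \eqref{eq:firstraw} is therefore at most $2E-9+D\le E+\ell_n-4.079$, as required.

Substituting $\Phi\ge0.77D-0.2601(6+2p-\tau_n)$ and $D=3-2p$ into \eqref{eq:firstraw} gives \eqref{eq:first}.
\end{proof}

\subsection{Lemma~\ref{lem:second}}
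\label{pf:second}
\begin{proof}
Apply Lemma~\ref{lem:round} to round $n-1$ with $d=4$. Since $x_{n-1}(t)\le t/3$, we have $\sigma=12$. Put $q:=12-\theta$. The bound $D\le2\theta-12$ says that $x_n(12-q)\le4-q$. By the speed limit, equality holds and $q\le\ell_n\le6$. Hence
\[
e_n(\theta)=C_n-q,\qquad D=2\theta-\sigma=12-2q,\qquad 9d-2\theta=12+2q .
\]
We claim that
\begin{equation}
\label{eq:secondraw}
H_{n+1}+3-q+\varphi(6-q,6+q)\le E .
\end{equation}
If $\chi=1$, this is \eqref{eq:cost} divided by $4$, because $H_{n-1}+C_{n-1}+2C_n=4H_{n+1}$.

If $\chi=0$, then $g_n(\theta)=g_{n-1}(2\theta)/2=0$ with $\theta\in[6,12]$. By \eqref{eq:contact}, $r_{n+1}\ge3-q/2$. So round $n+1$ starts with a full-speed retreat of length $3-q/2$, and it is back at $1$ at time $\tau_{n+1}\le9$. By \eqref{eq:basic},
\[
E-3-H_{n+1}\ge e_{n+1}(\tau_{n+1})\ge\tfrac12(6-q)+\tfrac12\varphi(6-q,6+q)\ge\varphi(6-q,6+q),
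\]
and \eqref{eq:secondraw} follows again.

Set $q_n:=\min\{q,1.4\}$. If $q\le1.4$, then \eqref{eq:second} follows from \eqref{eq:secondraw} and
\[
\varphi(6-q,6+q)\ge1.8115(6-q)-0.9385(6+q)=5.238-2.75\,q .
\]
If $q>1.4$, then \eqref{eq:second} says that $H_{n+1}\le4.933$, which follows from \eqref{eq:basic}.
\end{proof}

\subsection{Lemma~\ref{lem:third}}
\label{pf:third}
\begin{proof}
Apply Lemma~\ref{lem:round} with $d=4-q_n\in[2.6,4]$, and set $\sigma_n:=\sigma$. We have $\sigma>\tau_n$, because $x_n\le1$ on $[3,\tau_n]$. From $\sigma-8\le x_n(\sigma)\le\sigma/3$ we get
\[
3d\le\sigma\le8+d=12-q_n .
\]
Let $\kappa:=0.1191/0.014>8$. For $z\in[3,12]$ define $D(z):=d+2x_{n+1}(z)$ and
\[
M(z):=H_n+e_n(\sigma)+2e_{n+1}(z)+4.84\,D(z)-2.048(9d-2z)+\kappa\bigl(D(z)-2z+\sigma\bigr)-Ed .
\]
Expanding shows that $0.014\,M(\theta_{n+1})$ is the left side of \eqref{eq:third}. We set $\theta_{n+1}:=\max\{\theta,\tau_{n+1}\}$, and we must prove that $M(\theta_{n+1})\le8.4\,I_n+24\,I_{n+1}$.

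\medskip\noindent
\emph{Case 1: $\theta\ge\tau_{n+1}$.} Write $T_1=2\theta-\sigma$ and $T_2=9d-2\theta$. As $D\le T_1$ and $\kappa\ge2$, Observation~\ref{obs:phi} gives
\[
\varphi(D,T_1)\ge3D-2T_1\ge D+\kappa(D-T_1),\qquad2\varphi(D,T_2)\ge3.84\,D-2.048\,T_2 .
\]
With \eqref{eq:cost}, this yields
\[
M(\theta)\le(1-\chi)\bigl(\varphi(D,T_1)+\varphi(D,T_2)\bigr)\le2(1-\chi)D .
\]
We are done if $\chi=1$, so suppose that $\chi=0$, and hence $g_n(2\theta)=0$. If $\theta\le6$, then $I_n=1$ and $2D\le2(12-\sigma)\le2(12-3d)\le8.4$. If $\theta>6$, then $g_{n+1}(\theta)=0$, so $I_{n+1}=1$, and $2D\le T_1+T_2=9d-\sigma\le6d\le24$.

\medskip\noindent
\emph{Case 2: $\theta<\tau_{n+1}$.} Let $z=\tau_{n+1}$, so that $D(z)=d+2$. The function $t\mapsto D(t)-2t+\sigma$ is nonincreasing, and it is at most $0$ at $\theta$ by \eqref{eq:reach}. Hence it is at most $0$ at $z$, and replacing $\kappa$ by $2.048$ does not decrease $M(z)$. By \eqref{eq:H} and \eqref{eq:basic},
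\[
H_n+e_n(\sigma)+2e_{n+1}(z)\le2\bigl(H_{n+1}+e_{n+1}(\tau_{n+1})\bigr)\le2E-6 .
\]
Using $\sigma\le8+d$ and $d\ge2.6$, we conclude that
\[
M(z)\le2E-6+4.84(d+2)-2.048(8d-2-\sigma)-Ed\le40.002-17.417\,d<0 .\qedhere
\]
\end{proof}

\subsection{Lemma~\ref{lem:J}}
\label{pf:J}
\begin{proof}
We drop the index $n$. For $t\in[3,12]$ and real $u$, define
\begin{align*}
\psi(t,u):={}&1.17|u|^3-0.5\,u+0.23652\\
&+\mathbf 1_{t<\tau}\,\bigl(|u|^3-0.7836\,u+0.2601\bigr)\\
&+\mathbf 1_{t<\sigma}\,\bigl(0.014|u|^3-0.5035\,u+0.1191\bigr)\\
&+\mathbf 1_{t<\theta}\,\bigl(0.028|u|^3+0.37372\,u-0.180856\bigr).
\end{align*}
Recall that $x(3)=x(\tau)=1$, $x(\sigma)=4-q$ and $x(12)=4$. With $u=x'(t)$, the integrals of the four lines over $[3,12]$ are
\begin{align*}
&1.17\,C+0.62868,\\
&e(\tau)+0.2601\,\tau-0.7803,\\
&0.014\,e(\sigma)+0.1191\,\sigma+0.5035\,q-1.8678,\\
&0.028\,e(\theta)+0.37372\,x(\theta)-0.180856\,\theta+0.168848 .
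\end{align*}
The four constants add up to $-1.850572$. Therefore
\begin{equation}
\label{eq:identity}
J=0.000096+\int_3^{12}\psi(t,x'(t))\,dt-4.0602\,p-0.906418\,q .
\end{equation}

For fixed $t$, the function $\psi$ has the form $w|u|^3-\alpha u+h$. Since $\tau\le\min\{\sigma,\theta\}$, there are five possibilities.
\[
\begin{array}{l|ccc|cc|c}
\text{range of }t & w & \alpha & h & 4\alpha^3\le & 27wh^2\ge & \psi(t,1)\\ \hline
t<\tau & 2.212 & 1.41338 & 0.434864 & 11.2938 & 11.2942 & 1.233484\\
\tau\le t<\min\{\sigma,\theta\} & 1.212 & 0.62978 & 0.174764 & 0.9992 & 0.9994 & 0.756984\\
\theta\le t<\sigma & 1.184 & 1.0035 & 0.35562 & 4.0422 & 4.0428 & 0.53612\\
\sigma\le t<\theta & 1.198 & 0.12628 & 0.055664 & 0.0081 & 0.1002 & 1.127384\\
t\ge\max\{\sigma,\theta\} & 1.17 & 0.5 & 0.23652 & 0.5 & 1.767 & 0.90652
\end{array}
\]
By Observation~\ref{obs:phi}(c), $\psi\ge0$ everywhere. We have better bounds on three intervals with disjoint interiors.
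\begin{itemize}
\item On $[3,3+r]\subseteq[3,\tau]$ the slope is $-1$, and the first row gives $\psi=4.060244>4.0602$.
\item On $[12-\ell,12-q]$ the slope is $1$, and every row gives $\psi>0.53$.
\item On $[12-q,12]\subseteq[\sigma,12]$ the slope is $1$, and the last two rows give $\psi>0.906418$.
\end{itemize}
The integral in \eqref{eq:identity} is thus at least $4.0602\,r+0.53(\ell-q)+0.906418\,q$. As $r\ge p$, the lemma follows.
\end{proof}

\subsection{Lemma~\ref{lem:pay}}
\label{pf:pay}
\begin{proof}
Both terms on the left are nonnegative, so we may assume that $I_n=1$. Write $\ell=\ell_n$. By \eqref{eq:contact}, $r_{n+1}\ge3-\ell/2$. Since $p_{n+1}\le1.5$ and $q_n\le1.4$, the left side is at least
\[
S:=2(3-\ell)^++0.53(\ell-1.4).
\]
The minimum of $S$ is $0.848$, attained at $\ell=3$. This settles the case $\ell\le4.079$. For $4.079<\ell\le6$ we have $S-(\ell-4.079)=3.337-0.47\,\ell\ge0.517>0.4536$.
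\end{proof}

\end{document}
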